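\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}

\begin{document}

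\title[Complete intersection Cox rings]{Complete intersection Cox rings\\ of resolutions of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cox ring of the minimal resolution of a surface quotient singularity is known to have at most one relation, a trinomial. We determine how far this extends in arbitrary dimension. For a finite group $G\subset GL(V)$ without pseudo-reflections, $V/G$ has a resolution with a hypersurface Cox ring if and only if $[G,G]$ fixes pointwise a subspace of codimension at most two. More generally, we find all minimal models of quotient singularities whose Cox ring is a complete intersection, and give the generators and equations of these rings. The equations are always trinomials.
\end{abstract}

\maketitle

\section{Introduction}

To a normal complex variety $X$ with finitely generated class group and only constant units one attaches its Cox ring
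$$\Cox(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\mathcal O_X(D)).$$
When $X$ resolves a quotient singularity, a presentation of this ring turns the construction of $X$ and of its flops into a question on torus quotients. It is therefore useful to know when the presentation is simple.

Let $V$ be a complex vector space and $G\subset GL(V)$ a finite group which is \emph{small}, that is, contains no pseudo-reflections. For $\dim V=2$, Donten-Bury~\cite{DB} proved that the Cox ring of the minimal resolution of $V/G$ is a polynomial ring or a trinomial hypersurface, and obtained its generators from those of $\C[V]^{[G,G]}$. We find the exact range of this description in all dimensions, allowing complete intersections in place of hypersurfaces.

Call $G$ \emph{of binary type} if $V$ is a sum of irreducible two-dimensional modules $U_1,\dots,U_r$ and of characters, and $[G,G]$ is the product of its images in the groups $SL(U_i)$. There are two main results. Theorem~\ref{thm:converse} says that \emph{if some resolution or minimal model of $V/G$ has a complete intersection Cox ring, then $G$ is of binary type}. Theorem~\ref{thm:trinomials} says that, for such $G$, \emph{the Cox ring of a minimal model is a complete intersection if and only if two explicit combinatorial conditions hold, and then it is defined by $r$ trinomials} in explicit generators. The conditions are automatic for $r\le1$. It follows that a resolution with a hypersurface Cox ring exists exactly when $V^{[G,G]}$ has codimension at most two (Corollary~\ref{cor:hypersurface}). In dimension three, a minimal model has a complete intersection Cox ring exactly when $V$ is reducible.

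The Du Val case was computed by Facchini, Gonz\'alez-Alonso and Laso\'n~\cite{FGL}. The closest result in higher dimension is due to Donten-Bury and Grab~\cite[Section~4]{DBG}. They obtain the trinomial for reducible subgroups of $SL(3,\C)$, note that their proof covers $G\subset SL(V)$ with $r=1$, and compute three irreducible examples. The case $r=1$ also falls under the theory of Hausen and S\"u\ss{}~\cite{HS}. What is new here is the criterion for $r\ge2$ and, above all, the converse. Our starting point is the description of the Cox ring by valuations, due to Donten-Bury and Wi\'sniewski~\cite{DBW} and Yamagishi~\cite{Ya}.

If $\Cox(X)$ is a complete intersection, then so is $\C[V]^{[G,G]}$. Such invariant rings were studied by Kac and Watanabe~\cite{KW} and classified by Gordeev~\cite{Go} and Nakajima~\cite{Na}. This necessary condition is far from sufficient: it holds for the icosahedral and Klein groups in dimension three, and for all alternating groups in their standard representations. We do not use their classification. The last step of our proof does use published results on quasi-simple linear groups \cite{GT,HM,Atlas}, and hence the classification of finite simple groups.

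\subsection{Outline of the paper}
Section~\ref{sec:background} recalls ground forms and valuations. Section~\ref{sec:trinomials} treats groups of binary type. Its criterion covers minimal models and toroidal resolutions; for $r\geq2$ we do not decide which other resolutions have a complete intersection Cox ring. Section~\ref{sec:stabilizers} derives restrictions on stabilizers from the complete intersection property. Section~\ref{sec:summands} uses them to exclude irreducible summands of dimension at least three, and ends with examples.

\section{Background}\label{sec:background}

\subsection{Groups}
Throughout, $G\subset GL(V)$ is finite and small, and we fix an invariant Hermitian form. We put $H=[G,G]$ and $A=\C[V]^H=\bigoplus_\chi A_\chi$, where $\chi$ runs over the linear characters of $G$.

\begin{defn}
The group $G$ is \emph{of binary type} if $V=U_1\oplus\dots\oplus U_r\oplus\C^s$, where the $U_i$ are irreducible of dimension two, $\C^s$ is a sum of characters, and $H=\Gamma_1\times\dots\times\Gamma_r$ with $\Gamma_i\subset SL(U_i)$.
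\end{defn}

In this case let $z_1,\dots,z_s$ be semi-invariant coordinates on $\C^s$. The image of $G$ in $PGL(U_i)$ is not cyclic. It has three non-free orbits $O_{i1},O_{i2},O_{i3}\subset\PP(U_i)$, with stabilizers of orders $p_{ij}$. Their reduced equations $\sigma_{ij}$ are Klein's \emph{ground forms}. They are semi-invariant, and for fixed $i$ the three powers $\sigma_{ij}^{p_{ij}}$ have the same degree and character. After scaling, $A$ is generated by the $\sigma_{ij}$ and $z_k$ subject only to
$$\sigma_{i1}^{p_{i1}}+\sigma_{i2}^{p_{i2}}+\sigma_{i3}^{p_{i3}}=0,\qquad i=1,\dots,r;$$
see \cite[Section~6]{DB}.

\subsection{Models and valuations}
A \emph{model} of $V/G$ is a normal variety $X$ with a proper birational morphism to $V/G$. It is \emph{minimal} if it is projective over $V/G$, $\Q$-factorial and terminal, and $K_X$ is relatively nef. Minimal models exist~\cite{BCHM} and are smooth in codimension two. They include minimal resolutions of surfaces and projective crepant resolutions.

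A $\C$-algebra is called a \emph{complete intersection} if it is finitely generated and its local rings are complete intersections. It is a \emph{hypersurface} if it is a polynomial ring modulo a principal ideal, possibly zero.

For each exceptional prime divisor $E$ of a model $X$, choose an extension $\nu_E$ of $\operatorname{ord}_E$ to $\C(V)$. It has values in $\frac1{|G|}\Z$, and on semi-invariants it does not depend on the choice. Write $\nu(f)=(\nu_E(f))_E\in\Q^m$, where $m$ is the number of exceptional divisors. Let $\Lambda$ be the group of pairs $(\chi,a)$ such that $a\equiv\nu(f)\bmod\Z^m$ for $0\ne f\in A_\chi$. Then $\Lambda\simeq\Cl(X)$ and
\begin{equation}\label{eq:cox}
\Cox(X)=\bigoplus_{(\chi,a)\in\Lambda}\{f\in A_\chi:\nu(f)\ge a\}\,t^a .
\end{equation}
The element $ft^a$ defines the strict transform of $\{f=0\}$ plus $\sum(\nu_E(f)-a_E)E$. Formula~\eqref{eq:cox} follows from $\Cox(V/G)=A$ \cite[Thm.~3.1]{AG} by pushing sections forward; the argument of \cite[Section~4]{Ya} applies to any model.

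Let $g\in G$ have eigenvalues $e^{2\pi i a_k}$ with $0\le a_k<1$. By $\nu_g$ we denote the monomial valuation with weights $a_k$ in the coordinates dual to an eigenbasis. The \emph{age} of $g$ is $\sum a_k$. For $G\subset SL(V)$, the exceptional divisors of a minimal model correspond bijectively to the conjugacy classes of age one~\cite{IR}. In general the Reid--Tai argument gives the following.

\begin{lem}\label{lem:age}
If $X$ is minimal, then each $\nu_E$ equals $\nu_g$ for some $g$ of age at most one.
\end{lem}

\begin{proof}
By the negativity lemma, $E$ has log discrepancy at most one. Let $\langle g\rangle$ be the inertia group of $\nu_E$, with eigencoordinates $x_k$. Then $\nu_E$ defines an exceptional divisor over the toric variety $V/\langle g\rangle$ with the same log discrepancy. That number is $c+\sum\nu_E(x_k)$, where $c\in\N$ is the log discrepancy with respect to the toric boundary. The sum $\sum\nu_E(x_k)$ is positive, since exceptional divisors over the smooth locus have log discrepancy at least two. Hence $c=0$ and the divisor is toric. At least two of its weights are nonzero, so all lie in $[0,1)$. They are therefore the weights of a power of $g$.
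\end{proof}

\begin{defn}
Let $G$ be of binary type. A model is \emph{adapted} if each $\nu_E$ is monomial in some coordinates $u_i,u_i'\in U_i^*$ and $z_k$, where $\nu_E(u_i)\ge\nu_E(u_i')$, and $u_i$ divides a ground form whenever this inequality is strict. If it is strict and $u_i$ divides $\sigma_{ij}$, we say that $E$ \emph{marks} $(i,j)$.
\end{defn}

\begin{lem}\label{lem:adapted}
If $G$ is of binary type, then all minimal models are adapted, and an adapted resolution exists.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:age}, because the eigenlines of a non-scalar $g|_{U_i}$ lie in non-free orbits. For the second, let $\widetilde V=\prod\mathrm{Bl}_0U_i\times\C^s$. The zero set of $\prod\sigma_{ij}\prod z_k$ on $\widetilde V$ is a simple normal crossing divisor. The stabilizer of any point acts diagonally in suitable local coordinates, and trivially on those which do not define a component of this divisor. Thus $\widetilde V/G$ is toroidal and has a toroidal resolution~\cite{KKMS}. Its exceptional divisors are monomial in coordinates $u_i'$, $u_i/u_i'$, $z_k$, so it is adapted.
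\end{proof}

\section{The trinomial equations}\label{sec:trinomials}

In this section $G$ is of binary type, $X$ is adapted, and $n=\dim V=2r+s$.

\subsection{A candidate for the Cox ring}

\begin{constr}\label{constr:B}
Put
$$l_{ij}(E)=p_{ij}\nu_E(\sigma_{ij})-\min_{j'}p_{ij'}\nu_E(\sigma_{ij'}).$$
This is an integer. It equals $p_{ij}(\nu_E(u_i)-\nu_E(u_i'))>0$ if $E$ marks $(i,j)$, and is zero otherwise. Define
$$T_i=\sum_{j=1}^3x_{ij}^{p_{ij}}\prod_Ey_E^{l_{ij}(E)},\qquad B=\C[x_{ij},z_k,y_E]/(T_1,\dots,T_r).$$
There is a $\Lambda$-graded homomorphism $\phi\colon B\to\Cox(X)$ given by
$$x_{ij}\mapsto\sigma_{ij}t^{\nu(\sigma_{ij})},\qquad z_k\mapsto z_kt^{\nu(z_k)},\qquad y_E\mapsto t_E^{-1}.$$
\end{constr}

Consider the following conditions.
\begin{itemize}
\item[(A)] For every $E$, the group $G$ is transitive on $\prod O_{ij}$, the product being taken over the pairs marked by $E$.
\item[(B)] For every nonempty $I\subset\{1,\dots,r\}$, any set of exceptional divisors which together mark all of $I\times\{1,2,3\}$ has at least $|I|+2$ elements.
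\end{itemize}
A divisor marks at most one pair for each $i$, so both conditions hold if $r\le1$.

Let $Y_E\subset\C^{3r+s}$ be defined by the $T_i$ after setting $y_E=0$ and all other $y_{E'}=1$. It is a product with one factor for each $i$, and a factor $\C^s$. The $i$-th factor is $\C\times(\{\sigma_{ij}=0\}/\Gamma_i)$ if $E$ marks $(i,j)$, and is $U_i/\Gamma_i$ if $E$ marks no such pair. So $Y_E$ is reduced of dimension $n$, and its components correspond to the $H$-orbits in $\prod O_{ij}$. Thus (A) says that $G$ permutes the components of each $Y_E$ transitively.

\begin{lem}\label{lem:onedivisor}
If {\rm (A)} holds, then for each $E$ the map $\phi$ becomes an isomorphism after inverting all $y_{E'}$ with $E'\ne E$.
\end{lem}

\begin{proof}
For each $i$ choose a pair $(i,j)$ not marked by $E$. Call a monomial in $x,z$ standard if each chosen $x_{ij}$ has exponent less than $p_{ij}$. Standard monomials give bases of $A$, of $\C[Y_E]$, and of the localized $B$ over $\C[y_E,y_{E'}^{\pm1}]$. By~\eqref{eq:cox} it suffices to show the following: if $\Phi\neq0$ is a combination of standard monomials of the same character and the same $\nu_E$-weight $a$, then $\nu_E(\Phi(\sigma,z))=a$.

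Otherwise $\Phi$ vanishes on the image of the map $V\to Y_E$ given by the initial forms of the $\sigma_{ij}$ and $z_k$. If $E$ marks $(i,j)$, the initial form of $\sigma_{ij}$ is proportional to $u_i(u_i')^{\deg\sigma_{ij}-1}$, and those of the other two ground forms are proportional to powers of $u_i'$. For the remaining $i$ the ground forms are their own initial forms. So the image has dimension $n$ and is dense in a component. Since $\Phi$ is semi-invariant, (A) makes it vanish on all of $Y_E$, a contradiction.
\end{proof}

\subsection{The presentation}
The passage from localizations to the whole ring is in the spirit of~\cite{HKL}.

\begin{thm}\label{thm:trinomials}
Let $G$ be of binary type and let $X$ be an adapted model, for instance a minimal one. The following are equivalent:
\begin{enumerate}
\item $\Cox(X)$ is a complete intersection;
\item conditions {\rm (A)} and {\rm (B)} hold;
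\item $\phi\colon B\to\Cox(X)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(3) implies (1), since $\Cox(X)$ has pure dimension $n+m$.

Assume (2). Let $\Sigma$ be a set of variables whose vanishing kills all monomials of $T_i$ for $i\in I\ne\emptyset$. We claim that $|\Sigma|\ge|I|+2$. This is clear for $|I|=1$. If $|I|>1$ and $\Sigma$ contains some $x_{ij}$ with $i\in I$, remove $x_{ij}$ and $i$ and use induction. Otherwise apply (B).

Now take the torus orbit on which exactly the variables of a set $\Sigma$ vanish, and let $I$ index the trinomials vanishing identically on it. The other trinomials involve disjoint sets of variables $x_{ij}$. Hence $\Spec B$ meets the orbit in dimension at most
$$n+m-(|\Sigma|-|I|)\le n+m-\min(|\Sigma|,2).$$
So $B$ is a complete intersection, each $y_E$ is a nonzerodivisor, and any two of them cut out codimension two. For $m\geq1$ it follows that $B$ is the intersection of the localizations in Lemma~\ref{lem:onedivisor}. The same holds for $\Cox(X)$ by~\eqref{eq:cox}. This proves (3), the case $m=0$ being trivial.

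Assume (1). Besides its $\Lambda$-grading, $\Cox(X)$ has an $\N^{r+s}$-grading by the degrees on the summands of $V$. Homogeneity will refer to both, and a suitable combination of them is a positive grading. Apply the argument above to the single summand $U_i$. It shows that the part of $\Cox(X)$ with degrees on the $i$-th axis of $\N^{r+s}$ is $\C[x_{i1},x_{i2},x_{i3},y]/(T_i)$. We can thus complete $x,z,y$ to a generating set by homogeneous elements $w$ with degrees off these $r$ axes. Then $T_1,\dots,T_r$ belong to a minimal system of relations, which by (1) is a regular sequence. Hence $B$ is a complete intersection of dimension $n+m$, the element $y_E$ is a nonzerodivisor on it, and $\Cox(X)/(y_E)$ is a quotient of $(B/(y_E))[w]$ by a homogeneous regular sequence.

The ring $\Cox(X)/(y_E)$ has no homogeneous zero divisors, since $\nu_E$ is a valuation. This property lifts through a homogeneous nonzerodivisor $f$ of positive degree: divide two factors by the highest possible powers of $f$, and reduce modulo $f$. Therefore $B/(y_E)$ has no homogeneous zero divisors.

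Suppose (A) fails for $E$. Then $Y_E$ is a union of two proper $G$-stable unions of components. Their ideals contain nonzero functions with product zero, homogeneous for the character, the degrees and the $\nu_E$-weight. Homogenizing them with the other variables $y_{E'}$ gives homogeneous zero divisors in a localization of $B/(y_E)$, a contradiction.

Suppose (B) fails for $I$ and a set of $k\le|I|+1$ divisors; note that $k\geq3$. Their variables vanish on a subset of $\Spec B$ of dimension at least $n+m-k+|I|\ge n+m-1$. But any two variables $y_E,y_{E'}$ form a regular sequence on $B$, a contradiction.
\end{proof}

\section{Restrictions on stabilizers}\label{sec:stabilizers}

From now until Theorem~\ref{thm:converse}, $G$ is any finite small group, and \emph{we assume that $V/G$ has a model $X$, smooth in codimension two, whose Cox ring is a complete intersection}.

\subsection{Rees algebras of slices}

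\begin{notation}
A \emph{bireflection} is an element $h\in H$ with $\rk(1-h)=2$. Its \emph{plane} is $(1-h)V$, and the word plane is reserved for these subspaces and for coordinate planes. A \emph{class} is a $G$-orbit of planes, and planes in one class are \emph{conjugate}. Two planes are \emph{adjacent} if they meet in a line.

For a subspace $W\subset V$, let $G_W$ and $H_W$ be the pointwise stabilizers of $W^\perp$, acting on $W$. Conjugate planes $P$ have isomorphic groups $H_P$. For a class $\cP$ with a member in $W$, let $Z_\cP\subset W/H_W$ be the reduced image of the union of the spaces $P^\perp\cap W$, where $P\in\cP$ and $P\subset W$.
\end{notation}

\begin{constr}\label{constr:val}
Let $P$ be a plane. The map $(P/G_P)\times P^\perp\to V/G$ is \'etale at the generic point of $0\times P^\perp$. Over the two-dimensional local ring of that point, the pull-back of $X$ is regular, so it dominates the minimal resolution. Hence every exceptional curve of the minimal resolution of $P/G_P$ gives a divisor on $X$.

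We choose one such divisor for each class. If the blow-up of $0\in P$ induces one of these curves, we take that one. This is the case when $G_P$ is non-cyclic, or is cyclic of even order in $SL(P)$. Otherwise $G_P$ is cyclic, and we take any of the curves; it is monomial in eigencoordinates of $G_P$. In both cases the valuation is monomial, with centre $P^\perp$.

Given $W$ and $\cP$, consider the $G$-translates $\nu'$ of the chosen valuation whose planes lie in $W$. They define a filtration
$$F_\cP^k=\{f\in\C[W]^{H_W}:|G|\,\nu'(f)\ge k\text{ for all }\nu'\},\qquad k\in\Z.$$
Here $F^0_\cP$ is the whole ring and $F^1_\cP$ is the ideal of $Z_\cP$.
\end{constr}

\begin{lem}\label{lem:slice}
For every $W$ and distinct classes $\cP_1,\dots,\cP_q$ with members in $W$, where $q\geq0$, the Rees algebra
$$\cR_W=\bigoplus_{a\in\Z^q}(F_{\cP_1}^{a_1}\cap\dots\cap F_{\cP_q}^{a_q})\,\eta^{-a}$$
is a complete intersection.
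\end{lem}

\begin{proof}
Adjoin to $\Cox(X)$ roots $\eta_E$ of the equations $\eta_E^{|G|}=t_E^{-1}$. The result is a complete intersection. By~\eqref{eq:cox} it is the Rees algebra of $A$ for the filtrations attached to all exceptional divisors. Inverting $\eta_E$ gives a Laurent polynomial ring over the Rees algebra with $E$ omitted. This proves the case $W=V$.

In general choose $v\in W^\perp$ general. Its stabilizer in $H$ is $H_W$, and $v\in P^\perp$ exactly when $P\subset W$. The same valuations define a Rees algebra $\widetilde\cR$ of $\C[V]$, and $\cR_V=\widetilde\cR^H$. The map $V/H_W\to V/H$ is \'etale at the image of $v$, and near this point the pull-back of $\widetilde\cR^H$ is $\widetilde\cR^{H_W}$. Valuations whose centres miss $v$ impose no condition near $v$. So the pull-back agrees there with $\cR_W\otimes\C[W^\perp]$. Thus $\cR_W$ is a complete intersection over a neighbourhood of the origin of $W/H_W$. Being graded, it is one everywhere.
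\end{proof}

The series in the next statement is a specialization of the Poincar\'e series of a multi-index filtration, as used in~\cite{CDG}.

\begin{prop}\label{prop:tests}
For every $W$ the following hold.
\begin{enumerate}
\item $\C[W]^{H_W}$ and all the rings $\C[Z_\cP]$ are complete intersections.
\item For $\cP'\ne\cP$, the associated graded ring of $\C[Z_\cP]$ for the image of $F_{\cP'}$ is a complete intersection.
\item For distinct classes $\cP_1,\dots,\cP_q$ put
$$\Pi(t)=\sum_{d\geq0}t^d\sum_{J\subset\{1,\dots,q\}}(-1)^{|J|}\dim\{f\in\C[W]^{H_W}_d: f|_{Z_{\cP_k}}=0\text{ for }k\in J\}.$$
If $\Pi$ is a polynomial, then it is palindromic up to sign.
\end{enumerate}
\end{prop}

\begin{proof}
The algebra $\cR_W$ is graded by $\Z\times\Z^q$, and a combination of these degrees is a positive grading. It is generated by the $\eta_k$ and by elements of degrees $(w_i,v_i)$ with $w_i>0$ and $v_i\in\N^q$. Minimal relations form a regular sequence, of degrees $(d_j,b_j)$ with $d_j>0$. As $\cR_W$ is a domain, no minimal relation is divisible by $\eta_k$. Hence $b_j\in\N^q$.

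The case $q=0$ gives the first claim. For $q\geq1$, the ring $\cR_W/(\eta_1)$ is a complete intersection on which the degree $a_1$ is non-negative. Its part with $a_1=0$ is presented by the generators and relations with $a_1=0$, so it is a complete intersection too. For $q=1$ this part is $\C[Z_{\cP_1}]$. For $q=2$ it is the Rees algebra of $\C[Z_{\cP_1}]$ for the image of $F_{\cP_2}$, and dividing by $\eta_2$ gives~(2).

The Hilbert series of $\cR_W$, multiplied by $\prod(1-s_k^{-1})$, equals
$$\prod_j(1-t^{d_j}s^{b_j})\Big/\prod_i(1-t^{w_i}s^{v_i}).$$
Taking the coefficient of $s^0$ gives $\Pi(t)=\prod_{b_j=0}(1-t^{d_j})/\prod_{v_i=0}(1-t^{w_i})$, and (3) follows.
\end{proof}

\begin{lem}\label{lem:quadrics}
Let $a,b,c$, with $b\ne c$, belong to a minimal homogeneous generating set of a positively graded algebra. If $ab=ac=0$, the algebra is not a complete intersection.
\end{lem}

\begin{proof}
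The relations have no linear terms. So the two quadrics belong to a minimal system of relations, and they have a common factor.
\end{proof}

\subsection{The configuration of planes}

\begin{lem}\label{lem:planes}
For every $W$ the group $H_W$ is generated by bireflections. Moreover:
\begin{enumerate}
\item two planes in $W$ are orthogonal, or are joined by a chain of successively adjacent planes in $W$;
\item two conjugate planes in $W$ are joined by a chain of planes of their class in $W$, in which successive members are adjacent or lie in one $H_W$-orbit;
\item if $W$ contains two distinct conjugate planes, it contains two adjacent planes.
\end{enumerate}
\end{lem}

\begin{proof}
A finite linear group with complete intersection invariants is generated by elements with $\rk(1-h)\le2$ \cite{KW}. Since $H\subset SL(V)$, this gives the first claim.

For (1) we may assume that the planes span $W$. Put $S=\C[W]$ and $Q=\Omega_{S/S^{H_W}}$. A complete intersection presentation of $S^{H_W}$ gives a complex
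$$0\to S^{c}\to S^{c+\dim W}\to S\otimes W^*\to Q\to0.$$
It is exact, with $Q=0$, where the action is free, hence outside codimension two. By the acyclicity lemma it is exact. So $Q$ is Cohen--Macaulay, supported on the union of the spaces $P^\perp\cap W$.

Divide the planes into one adjacency component and the rest, with spans $W_1$ and $W_2$. The two corresponding parts of the support meet in codimension at least two within the support. By depth, $Q$ splits accordingly as a graded module $Q_1\oplus Q_2$. In lowest degree this gives $W^*=M_1\oplus M_2$. At a general point of $P^\perp$, the map from $W^*$ to the fibre of $Q$ is the restriction $W^*\to P^*$. Hence $M_2$ annihilates $W_1$ and $M_1$ annihilates $W_2$, so $W_1\cap W_2=0$. A bireflection $h$ with plane $P$ in the first family preserves both families. Then $(1-h)W_2\subset W_2\cap P=0$, that is, $W_2\perp P$.

Statement (2) says that $Z_\cP$ is connected in codimension one, which holds for a graded Cohen--Macaulay ring~\cite{Ha}. Finally, if no planes in $W$ are adjacent, then by (1) they are mutually orthogonal. They are then $H_W$-stable, and (2) gives~(3).
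\end{proof}

\subsection{Three-dimensional stabilizers}
Let $D_e\subset SL(3,\C)$ consist of the diagonal matrices of order dividing $e$. Let $\Delta(e)$ be generated by $D_e$ and the cyclic permutation of coordinates. Thus $\Delta(2)$ is the tetrahedral group. The normalizer of $\Delta(3)$ in $SL(3,\C)$ is the Hessian group $K_{648}$, and $K_{648}/\Delta(3)\simeq SL(2,\F_3)$. Let $K_{54}$, $K_{108}$ and $K_{216}$ be the preimages of $\Z_2$, $\Z_4$ and $Q_8$.

\begin{prop}\label{prop:three}
Let $\dim W=3$ and $K=H_W$. None of the following occurs.
\begin{enumerate}
\item $K$ is abelian and has three conjugate planes.
\item $K=\Delta(e)$ with $e\ge2$, and its planes form two classes: the coordinate planes and all the others. In particular, $K$ is not tetrahedral.
\item $K=\Delta(e)$ with $3\mid e$, and its four orbits of planes lie in distinct classes; or $e=3$ and they form two classes of two orbits each.
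\item $K=K_{54}$, and the twelve planes of $\Delta(3)$ are conjugate.
\item $K=K_{216}$.
\item $K$ is the octahedral, icosahedral or Klein group; or $K$ is the Valentiner group and its four orbits of planes lie in distinct classes.
\item $K$ is non-abelian of order $21$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify a plane $P$ with the \emph{special point} $P^\perp\in\PP(W)$.

(1) The ring $\C[Z_\cP]$ is generated by the least invariant powers of the three coordinates, whose pairwise products vanish. This contradicts Lemma~\ref{lem:quadrics}.

(2) Put $X_i=x_i^e$ and $w=x_1x_2x_3$. The invariants are spanned by powers of $w$ times cyclic sums of monomials in the $X_i$. The non-coordinate special points are given by $X_1=X_2=X_3$. For their class,
$$\C[Z_\cP]=\C[a,w]/(a^3-w^e),\qquad a=X_1,$$
with basis $a^jw^k$, $0\le j\le2$, $k\geq0$.

We claim that the valuations of the coordinate class are monomial in $x_1,x_2,x_3$. For $e\ge3$ this is clear from Construction~\ref{constr:val}, as the eigenlines of $H_P$ are coordinate lines. For $e=2$, the group $G_P$ normalizes $K$ and fixes a coordinate vector, so it acts on $P$ by signed permutations. Being small, it is $\Z_2$ or $\Z_4$ in $SL(P)$, and the chosen valuation has equal weights. This proves the claim. The weights of all these valuations are permutations of one triple $(0,\alpha,\beta)$ with $0<\alpha\le\beta$.

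Each step of the filtration is therefore spanned by the invariants just listed, and its image is spanned by basis elements. The induced orders of $a$ and $a^2$ are $0$ and $e\alpha$, the latter attained by $\sum X_iX_{i+1}$. The order of $a^3=w^e$ is at least $e(\alpha+\beta)$. In the associated graded ring, $[a]$ and $[a^2]$ are thus minimal generators with $[a]\cdot[a]=[a]\cdot[a^2]=0$. This contradicts Proposition~\ref{prop:tests}(2).

For $e=2$ the hypothesis on classes always holds: there are two orbits of planes, with $|H_P|=2$ and $3$.

(3) Write $e=3k$, let $\zeta$ be a primitive $e$-th root of unity, and put $\omega=\zeta^k$. The orbits are represented by $p_0=(1,0,0)$ and $p_j=(1,1,\zeta^j)$ for $j=1,2,3$. Invariants of degree not divisible by $e$ vanish at $p_0$, so these degrees contribute nothing to $\Pi$. Let $s_1,s_2$ be the elementary symmetric functions of the $X_i$.

In degree $e$ the invariants have basis $w^k,s_1$. Its values at the four points are the pairwise independent vectors $(0,1)$ and $(\omega^j,3)$. In degree $de$ with $d\ge2$, the four evaluations are independent already on $s_1^d$, $w^{dk}$, $w^{(d-1)k}s_1$, $w^{(d-2)k}s_2$. Hence $\Pi=1-2t^e$ in the first case and $\Pi=1+2t^3$ in the second. Both contradict Proposition~\ref{prop:tests}(3).

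(4) The remaining planes have $H_P$ of even order, so the twelve are all the planes of their class in $W$. The group $K_{54}$ is generated by $\Delta(3)$ and minus a transposition. The latter acts by $(-1)^d$ in degree $3d$ on the restrictions computed in (3). So $\C[Z_\cP]=\C\oplus\bigoplus_{d\ge1}\C^4t^{6d}$. This is the ring of four coordinate axes, and Lemma~\ref{lem:quadrics} applies.

(5) Put $\varphi=\sum x_i^3$ and $w=x_1x_2x_3$. The special points are the nine base points of the Hesse pencil $\langle\varphi,w\rangle$, with $H_P=Q_8$, and the twelve vertices of its triangles, with $H_P=\Z_3$. The following forms are invariant~\cite{Ma}:
\begin{gather*}
C_6=\textstyle\sum x_i^6-10\sum_{i<j}x_i^3x_j^3,\qquad C_{12}=\varphi(\varphi^3+216w^3),\\
C_{18}=\varphi^6-540\varphi^3w^3-5832w^6.
\end{gather*}
The stabilizer of the line $\C(1,0,0)$ acts on it by all sixth roots of unity. So for the class of vertices $\C[Z_\cP]=\C[a]$, where $a$ is the restriction of $C_6$.

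Up to scale, the other filtration is by multiplicity at the base points. The line $x_3=0$ contains $(1,0,0)$ and three base points. Hence an invariant of degree $6d$ which is nonzero on $Z_\cP$ has multiplicity at most $2d$. As $C_6(1,-1,0)\ne0$, and $Q_8$ has no invariants of degree one or two, the induced order of $a$ is $0$. The forms $C_{12}$ and $C_{18}$ show that $a^2$ and $a^3$ have orders $4$ and $6$. We conclude as in (2).

(6) Here $\pm K$ is the reflection group of type $B_3$, $H_3$, $G_{24}$ or $G_{27}$; see~\cite{LT}. We have $\C[W]^K=\C[f]\oplus\delta\C[f]$, where $f=(f_1,f_2,f_3)$ are its basic invariants and $\delta$ is the equation of its mirrors. The second summand is the part of odd degree and vanishes at all special points, so it does not contribute to $\Pi$. The data are as follows; the second column has one entry for each orbit.
$$\begin{array}{l|l|l|l}
K&|H_P|&\deg f&\Pi\\ \hline
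\text{octahedral}&2,3,4&2,4,6&1+t^2-t^4\\
\text{icosahedral}&2,3,5&2,6,10&1+t^2+t^4-t^6-t^8\\
\text{Klein}&3,4&4,6,14&1+t^4+t^6+t^8+t^{10}\\
\text{Valentiner}&3,3,4,5&6,12,30&1+t^6-2t^{12}-2t^{18}+t^{24}
\end{array}$$
In each case the $q$ orbits lie in distinct classes. We claim that if $h=\dim\C[f]_d>0$, then any $\min(h,q)$ of the $q$ evaluations on $\C[f]_d$ are independent. The coefficient of $t^d$ is then $(-1)^{h-1}\binom{q-2}{h-1}$. This gives the last column, which contradicts Proposition~\ref{prop:tests}(3).

For the octahedral group, take for $f$ the elementary symmetric functions of the $x_i^2$. Their values at the special points are $(1,0,0)$, $(2,1,0)$, $(3,3,1)$, and the claim follows directly.

The other three groups have a single orbit of $15$, $21$, $45$ mirrors. Each mirror contains $\kappa=2,4,4$ points, respectively, of each special orbit; see \cite{BDH} for the last two. An invariant vanishing at a special point is singular there, and an element of $\C[f]$ vanishing on a mirror is divisible by $\delta^2$. So a nonzero element of degree $d<\deg\delta^2$ vanishing on $j$ orbits has $d\ge2\kappa j$. This proves the claim in degrees $2,6,10$ for the icosahedral group, $4,6,12,14$ for the Klein group, and $6,12,30$ for the Valentiner group. For the last group, degree $24$ follows from degree $12$ by the Vandermonde determinant. All other positive degrees follow on multiplying by $f_1$, which vanishes at no special point.

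(7) The group is generated by $\diag(\zeta_7,\zeta_7^2,\zeta_7^4)$ and the cyclic permutation, and its special points are the orbit of $(1,1,1)$. There are $\Z_7$-invariant monomials in degrees $3,4,5$ but not in degrees $1,2$. So $\C[Z_\cP]=\C[t^3,t^4,t^5]$, which is not a complete intersection.
\end{proof}

\section{Summands of dimension at least three}\label{sec:summands}

\subsection{First reductions}
Decompose $V$ orthogonally into irreducible $G$-modules $U$. The group $H$ acts on each of them with determinant one, so every plane lies in a single summand. Since $H$ is generated by bireflections,
\begin{equation}\label{eq:product}
H=\prod_U H_U.
\end{equation}
To show that $G$ is of binary type, it remains to exclude a summand $U$ of dimension at least three. Suppose there is one. Until Theorem~\ref{thm:converse} we put $n=\dim U$, and $G$ and $H=[G,G]$ denote the images in $GL(U)$. This changes neither the classes of planes in $U$ nor the groups $H_W$ for $W\subset U$.

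\begin{lem}\label{lem:irreducible}
The space $U$ contains adjacent planes. The group $H$ is irreducible and preserves no symplectic form. The group $G$ permutes no decomposition of $U$ into several blocks of dimension at least two.
\end{lem}

\begin{proof}
There is a plane in $U$, and it is not $G$-stable. So adjacent planes exist by Lemma~\ref{lem:planes}(3). Two bireflections with adjacent planes have common fixed space of codimension three, which is impossible in a finite symplectic group. Also, $U$ is not a proper multiple of an irreducible $H$-module, for then all planes would have the form $\ell\otimes\C^2$ and none would be adjacent.

Suppose $U$ has several $H$-isotypic components. No plane lies in a single component: its conjugates in two different components would violate Lemma~\ref{lem:planes}(2). So each plane is a sum $\ell\oplus k$ of lines in two components.

Suppose two bireflections do not commute. Their commutator is nontrivial on two components, since otherwise it would be a bireflection with plane in one component. So their planes are $\ell\oplus k$ and $\ell'\oplus k'$, where $\ell,\ell'$ lie in one component and $k,k'$ in another, and the lines of each pair are distinct and not orthogonal. In particular, bireflections with adjacent planes commute. Inside $W=(\ell+\ell')\oplus(k+k')$, a chain of adjacent planes starting at $\ell\oplus k$ can then use only $\ell$, $k$ and their orthogonal complements in $\ell+\ell'$ and $k+k'$. This contradicts Lemma~\ref{lem:planes}(1).

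Thus $H$ is abelian, and the components are lines. As $G/H$ is abelian, we can index the lines by an abelian group on which $G$ acts through all translations. By Lemma~\ref{lem:planes}(2), if the coordinate plane $\{0,b\}$ is the plane of a bireflection, then $b$ generates this group. So assume that the group is $\Z_n$ and $b=1$.

The case $n=3$ is Proposition~\ref{prop:three}(1). If $n=4$, the product of a bireflection with plane $\{0,1\}$ and its translate has plane $\{0,2\}$, but $2$ is not a generator. If $n\ge5$, let $W$ be spanned by the lines $0,1,2,3$. The planes of our class in $W$ are $\{0,1\}$, $\{1,2\}$, $\{2,3\}$. The least $H_W$-invariant powers $X_i$ of the coordinates are minimal generators of $\C[Z_\cP]$, and $X_2X_0=X_2X_1=0$. This contradicts Lemma~\ref{lem:quadrics}. Hence $H$ is irreducible.

Finally, $H$ acts on a system of blocks of dimension $b$ by even permutations. An element $h$ inducing a nontrivial even permutation has $\rk(1-h)\ge2b$. For $b\ge2$ all bireflections would preserve every block, contrary to irreducibility.
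\end{proof}

\begin{lem}\label{lem:involutions}
Suppose all bireflections of $H$ are involutions. If $W$ is spanned by two adjacent planes, then $H_W\simeq\Z_2^2$, and its three planes are not all conjugate.
\end{lem}

\begin{proof}
The product of two involutions in $SL(3,\C)$ has eigenvalue one. In $H_W$ it is therefore trivial or an involution. So the generators of $H_W$ commute, and Proposition~\ref{prop:three}(1) applies.
\end{proof}

\subsection{Monomial groups}

\begin{prop}\label{prop:quasiprimitive}
The group $G$ is quasi-primitive: $U$ is isotypic for every normal subgroup.
\end{prop}

\begin{proof}
Otherwise the isotypic components of some normal subgroup are lines, by Lemma~\ref{lem:irreducible}. Then $G$ is monomial and contains a non-scalar diagonal element $d$. By the same lemma its image $\overline G\subset\Sym_n$ is primitive. The image $\overline H=[\overline G,\overline G]$ is transitive and is generated by $3$-cycles and double transpositions.

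By Jordan's classical results (see \cite[Section~3.3 and Appendix~B]{DM}), a primitive group with a nontrivial element moving at most four points contains $\Alt_n$ or is one of the following: a subgroup of $AGL(1,\F_5)$ with $n=5$; $PSL(2,\F_5)$ or $PGL(2,\F_5)$ with $n=6$; $GL(3,\F_2)$ with $n=7$; $AGL(3,\F_2)$ with $n=8$. The conditions on $\overline H$ exclude $\Alt_3$ and the subgroups of $AGL(1,\F_5)$. Three cases remain.

\emph{Case 1: $\overline G=\Sym_3$.} Commutators of diagonal elements with elements over transpositions are trivial or diagonal bireflections. They generate $D_e$ for some $e\ge2$. The quotient $G/D_e$ is a central extension of $\Sym_3$, whose Schur multiplier is trivial. So $H/D_e$ has order three, and $H=\Delta(e)$ after scaling the coordinates. If $3\nmid e$, the non-coordinate planes form one $H$-orbit. If $3\mid e$, they form three, distinguished by the value of $w^{e/3}/X_1$. A monomial matrix normalizing $H$ multiplies these values by a constant, so $G$ fixes all three orbits or is transitive on them. Proposition~\ref{prop:three}(2) and (3) exclude every possibility.

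\emph{Case 2: $n\ge4$, $\overline G\supset\Alt_n$ and $\overline G\ne\Alt_4$.} Then $\overline G$ is $3$-transitive. Let $W$ be spanned by the first three lines, and let $D$ be the diagonal subgroup of $H_W$. Commutators of $d$ with elements over $3$-cycles show that $D\ne1$. If $\diag(a,b,c,1,\dots)\in D$, then dividing by a conjugate gives $\diag(1,1,c,c^{-1},1,\dots)\in H$, and likewise for $a$ and $b$. It follows that $D=D_e$, where $e\ge2$ is the order of the group of diagonal elements of $H$ supported on two given coordinates.

If $H_W=D$, apply Proposition~\ref{prop:three}(1). Otherwise $H_W=\Delta(e)$ after scaling. For a primitive $e$-th root of unity $\zeta$, the element $\diag(1,1,\zeta,\zeta^{-1},1,\dots)\in H$ permutes the non-coordinate orbits transitively, and Proposition~\ref{prop:three}(2) applies.

\emph{Case 3: $\overline G=\Alt_4$, or $\overline G$ is one of the listed groups with $n=6,7,8$.} Then $\overline G$ is $2$-transitive and $\overline H$ has no $3$-cycles. So $H_W$ is diagonal whenever $W$ is spanned by three of the lines. By Proposition~\ref{prop:three}(1) there are no diagonal bireflections, and hence all these groups $H_W$ are trivial. Every bireflection lies over a double transposition and is an involution.

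Choose a bireflection $s$ not commuting with $d$, say over $(12)(34)$. Let $W$ be spanned by the first four lines. The involutions $s$ and $s'=dsd^{-1}$ have distinct planes in $W$. By Lemmas~\ref{lem:planes}(3) and~\ref{lem:involutions}, $H_W$ contains a four-group of bireflections whose planes are not all conjugate. This four-group embeds in $\overline G$. That excludes $n=6$, where two-point stabilizers are cyclic. In the other cases the stabilizer of $\{1,2,3,4\}$ in $\overline G$ induces at least $\Alt_4$ on this set.

Divide a diagonal element of $H_W$ by its conjugate under an element inducing a $3$-cycle on $\{1,2,3,4\}$. The quotient is supported on three coordinates, so it is trivial. Hence diagonal elements of $H_W$ are scalar on $W$. Thus the only bireflections over $(12)(34)$ are $s$ and $s'$, with $s'=-s$ on $W$. It follows that all bireflections of $H_W$ are conjugate in $G$, a contradiction.
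\end{proof}

\subsection{Quasi-primitive groups}

\begin{lem}\label{lem:n3}
We have $n\ge4$.
\end{lem}

\begin{proof}
Let $n=3$. By Blichfeldt's classification~\cite{Bl}, up to scalars $G$ is $K_{108}$, $K_{216}$, $K_{648}$, or the icosahedral, Klein or Valentiner group. In the first three cases $H$ is $\Delta(3)$, $K_{54}$, $K_{216}$ respectively. The group $SL(2,\F_3)$ acts on the four orbits of planes of $\Delta(3)$ as on $\PP^1(\F_3)$. So $K_{108}$ joins them in pairs and $K_{216}$ joins all four. Thus Proposition~\ref{prop:three}(3), (4) and (5) apply. In the last three cases $H$ is the named perfect group, it has the same orbits of planes as $G$, and part (6) applies.
\end{proof}

\begin{lem}\label{lem:orthogonal}
The group $G$ preserves no decomposition $U=\C^2\otimes\C^2$, even up to exchanging the factors.
\end{lem}

\begin{proof}
Let $G_0\supset H$ be the subgroup preserving the factors, and let $F_1,F_2\subset PGL(2,\C)$ be its projections. They are not cyclic, since $H$ is irreducible. Suppose one is dihedral. If $G=G_0$, then $G$ permutes two blocks of dimension two. If $G\neq G_0$, then $F_1\simeq F_2$, and $G$ is monomial with permutation image a $2$-group. Indeed, for $|F_i|>4$ use the distinguished pair of lines in each factor, and for $|F_i|=4$ use that $G$ is a $2$-group modulo scalars. Again $G$ permutes two blocks of dimension two. So by Lemma~\ref{lem:irreducible} each $F_i$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$.

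By Goursat's lemma, a subdirect product of two such groups is the full product or contains the graph of an isomorphism. So the image of $G_0$ contains a copy of $\Alt_4$ projecting injectively to both factors. The commutator subgroup of its preimage is a four-group in $H$ with traces $4,0,0,0$. Its three involutions are $G$-conjugate bireflections, and their planes span a three-dimensional space $W$.

Since $H\subset SO(4,\C)$, the group $H_W$ is conjugate to a finite rotation group of $\mathbb R^3$. By Proposition~\ref{prop:three}(1), (2) and (6), it can only be dihedral of order greater than four. Then one of the three planes has larger $|H_P|$ than the other two, which contradicts their conjugacy.
\end{proof}

Let $C$ be the centre of $G$, and let $N/C$ be a minimal normal subgroup of $G/C$.

\begin{lem}\label{lem:tensor}
The group $N$ is irreducible, and $N/C$ is elementary abelian or simple.
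\end{lem}

\begin{proof}
If $N$ is reducible, then by quasi-primitivity $G$ preserves a decomposition $U=U'\otimes U''$ with factors of dimension at least two. Suppose instead that $N$ is irreducible and $N/C$ is a product of $k\ge2$ non-abelian simple groups. Then $G$ permutes $k$ tensor factors of equal dimension. An element inducing a nontrivial even permutation has at most $k-2$ cycles. For it $n\ge8$ and $|\tr|\le n/4<n-4$, whereas a bireflection has trace at least $n-4$. So $H$ preserves each factor.

In both cases $H\subset GL(U')\otimes GL(U'')$. By irreducibility, some bireflection $h'\otimes h''$ has $h'$ non-scalar. Diagonalizing $h''$ gives $\rk(1-h'\otimes h'')\ge\dim U''$. Hence $\dim U''=2$, and likewise $\dim U'=2$. This contradicts Lemma~\ref{lem:orthogonal}.
\end{proof}

\begin{lem}\label{lem:extraspecial}
The group $N/C$ is not abelian.
\end{lem}

\begin{proof}
Suppose $M=N/C$ is an elementary abelian $p$-group. We use the standard structure of such groups. We have $|M|=n^2$, the commutator is a symplectic form on $M$, and $G/N$ is an irreducible subgroup of $Sp(M)$. Representatives of $M$ form a basis of $\operatorname{End}U$, and elements of $N\setminus C$ have trace zero. Conjugation on this basis shows that $|\tr g|^2$ is $0$ or $|M^g|$.

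Let $n\ge5$ and let $h$ be a bireflection. All Galois conjugates of $\tr h$ are at least $n-4>0$, and $(\tr h)^2$ is a power of $p$. So $\tr h$ is a power of $p$, and $n-4\le\tr h\le n/p$. Thus $n=5$ or $8$, and $\tr h=n-4$. All bireflections are therefore involutions, and Lemma~\ref{lem:involutions} gives a four-group $\{1,s_1,s_2,s_3\}$ whose planes are not all conjugate. For $n=5$ it would embed in $SL(2,\F_5)$, which is impossible.

\emph{The case $n=8$.} We use projective language for $M=\F_2^6$. A bireflection $s$ with plane $P$ has $|M^s|=16$, so $\lambda(s)=(1-s)M$ is an isotropic line. For $x\in N$ outside the preimage of $M^s$, the element $s\cdot xsx^{-1}\in N\setminus C$ has two four-dimensional eigenspaces and fixes $(P+xP)^\perp$. So $P$ lies in its other eigenspace. Hence $P$ is one of the four joint eigenspaces of $\lambda(s)$, and these are permuted transitively by $N$. Thus classes of planes correspond to $G$-orbits in the set $\mathcal L$ of the lines $\lambda(s)$.

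If $\lambda(s)$ has basis $a,b$, then $s=\frac12(1+\hat a+\hat b-\hat a\hat b)$ for suitable involutory lifts. So $s$ acts on $M$ by
$$\tau_\lambda(x)=x+\langle x,a\rangle b+\langle x,b\rangle a.$$
The planes of $s_1,s_2$ meet, so the lines $\lambda_i=\lambda(s_i)$ are the three lines through a point $a$ in a Lagrangian subspace $\pi$. We need three observations.

(i) If two lines of $\pi$ belong to $\mathcal L$, so does the third line of their pencil. Indeed, choose joint eigenspaces which meet, and multiply the two bireflections.

(ii) If $\mu\in\mathcal L$ is disjoint from $\pi$, it is conjugate to every line $\lambda\in\mathcal L$ of $\pi$ which misses the point $\mu^\perp\cap\pi$. Indeed, $\lambda$ and $\mu$ pair non-degenerately, so $\tau_\lambda\tau_\mu$ has order three.

(iii) The orbit of a line $\lambda\in\mathcal L$ of $\pi$ contains a line disjoint from $\pi$. Otherwise all conjugates of $\tau_\lambda$ preserve $\pi$. They generate a normal subgroup of $G/N$, which acts semisimply. This is impossible, since $\tau_\lambda\ne1$ is trivial on $\pi$ and on $M/\pi$.

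We may assume that $\lambda_3$ is conjugate to neither $\lambda_1$ nor $\lambda_2$. By irreducibility, some conjugate $\mu$ of $\lambda_3$ is not orthogonal to $a$. By (ii), $\mu$ must meet $\pi$. Then $\tau_\mu$ preserves $\pi$ and moves $a$. So $\mathcal L$ contains two pencils of $\pi$, and by (i) all seven lines of $\pi$. By (ii) and (iii), an orbit containing one of the seven contains at least four of them. Hence all seven are conjugate, a contradiction.

\emph{The case $n=4$.} Here $Sp(M)=\Sym_6$ acts on $M$ as on the even subsets of six letters modulo complement. The six letters correspond to the six $N$-semi-invariant symplectic forms on $U$, and the ten partitions into triples correspond to the ten $N$-invariant smooth quadrics. An irreducible subgroup of $\Sym_6$ stabilizes neither a pair nor a partition into pairs. By Lemmas~\ref{lem:irreducible} and~\ref{lem:orthogonal}, $G/N$ stabilizes neither a letter nor a partition into triples. So it is primitive, and equals $PSL(2,\F_5)$, $PGL(2,\F_5)$, $\Alt_6$ or $\Sym_6$.

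Up to scalars, $G$ is then $R$ or $R\cap SL(U)$ for the reflection group $R=G_{29}$ or $G_{31}$~\cite{LT}. The group $R\cap SL(U)=[R,R]$ is perfect. Indeed, its commutator subgroup has the same projective image and contains the scalar $i$, for otherwise squaring would define an invariant quadratic form on $M$. So $H=R\cap SL(U)$. Both groups $R$ have a parabolic subgroup of type $A_3$. Hence some $H_W$ is tetrahedral, contrary to Proposition~\ref{prop:three}(2).
\end{proof}

\begin{lem}\label{lem:quasisimple}
The group $N/C$ is not a non-abelian simple group.
\end{lem}

\begin{proof}
Otherwise $L=[N,N]\subset H$ is quasi-simple and irreducible. The quotient $G/CL$ embeds in the stabilizer $\operatorname{Out}(L)_U$ of the module $U$. So $H=L$ if this stabilizer is cyclic, and $H\subset CL$ if it is abelian.

Let $n\ge11$. By \cite[Thm.~1.4]{GT}, a finite irreducible group of this degree generated by elements of age at most one satisfies one of the following:
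\begin{itemize}
\item it has a normal subgroup $\Alt_{n+1}$ acting by the deleted permutation module;
\item it is monomial with permutation image containing $\Alt_n$;
\item it is a split extension by $\Sym_{n/2}$ of a subgroup of $GL(2,\C)^{n/2}$.
\end{itemize}
Apply this to $H$. In the last two cases the kernel of the permutation action does not contain $L$, so it is scalar. Then $L$ is $\Alt_n$ or $\Alt_{n/2}$; the double cover of $\Alt_n$ is excluded because its point stabilizer is perfect. The stabilizer of a block acts trivially on that block, so $L$ has an invariant vector, which is absurd. In the first case $H=\Alt_{n+1}$, and some $H_W$ is tetrahedral, a contradiction.

The quasi-simple groups with a faithful irreducible complex representation of degree $4\le n\le10$ are the following~\cite{HM}, in the notation of~\cite{Atlas}.
\begin{center}\small
\begin{tabular}{c|p{2.3cm}|p{1.9cm}|p{6cm}}
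$n$&I&II&III\\ \hline
4&$\Alt_5$, $2.U_4(2)$&$2.\Alt_5$, $2.\Alt_6$&$2.L_2(7)$, $2.\Alt_7$\\
5&$\Alt_6$, $U_4(2)$&&$\Alt_5$, $L_2(11)$\\
6&$\Alt_7$, $U_4(2)$, $6_1.U_4(3)$&$2.\Alt_5$, $U_3(3)$, $2.J_2$&$3.\Alt_6$, $6.\Alt_6$, $3.\Alt_7$, $6.\Alt_7$, $L_2(7)$, $2.L_2(7)$, $2.L_2(11)$, $2.L_2(13)$, $6.L_3(4)$\\
7&$\Alt_8$, $S_6(2)$&&$L_2(7)$, $L_2(8)$, $L_2(13)$, $U_3(3)$\\
8&$\Alt_9$, $2.O_8^+(2)$&&$\Alt_6$, $2.\Alt_6$, $2.\Alt_8$, $2.\Alt_9$, $L_2(7)$, $2.L_2(7)$, $L_2(8)$, $2.L_2(17)$, $4_1.L_3(4)$, $2.S_6(2)$\\
9&$\Alt_{10}$&&$\Alt_6$, $3.\Alt_6$, $L_2(8)$, $L_2(17)$, $L_2(19)$\\
10&$\Alt_{11}$&$U_5(2)$&$\Alt_6$, $2.\Alt_6$, $\Alt_7$, $L_2(11)$, $2.L_2(11)$, $2.L_2(19)$, $2.L_3(4)$, $U_4(2)$, $M_{11}$, $2.M_{12}$, $2.M_{22}$
\end{tabular}
\end{center}
The facts on their characters used below are read from~\cite{Atlas}. The group $\operatorname{Out}(L)_U$ is abelian, and it is cyclic except possibly in column III with $n=9,10$. In those two entries every non-central element of $L$ has $|\tr|<n-4$, so $CL$ contains no bireflection. We may therefore assume that $H=L$.

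In column I we have $L=R\cap SL(U)$ for a reflection group $R$ of type $A_n$, $G_{32}$, $G_{33}$, $G_{34}$, $E_6$, $E_7$ or $E_8$. The group $G_{32}$ has the parabolic subgroup $G_{25}$, which gives $H_W=K_{216}$. The others have a parabolic subgroup of type $A_3$, which gives a tetrahedral $H_W$. Both are excluded by Proposition~\ref{prop:three}.

The representations in column II are symplectic, contrary to Lemma~\ref{lem:irreducible}.

In column III with $n=4$, an element of order seven has eigenvalues $1,\zeta,\zeta^2,\zeta^4$. Let $W$ be the orthogonal complement of its fixed line. The only involution of $L$ is $-1$, so $H_W$ has odd order, which must be $7$ or $21$. It is generated by bireflections, so it is non-abelian of order $21$. This contradicts Proposition~\ref{prop:three}(7).

In column III with $5\le n\le8$, no element other than $1$ has real trace at least $n-3$, and the involutions of trace $n-4$ form at most one conjugacy class. A bireflection of order at least three has a nontrivial power of trace at least $n-3$. So all bireflections are involutions and all planes are conjugate. This contradicts Lemma~\ref{lem:involutions}.
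\end{proof}

\subsection{The classification}
We return to the original group $G\subset GL(V)$.

\begin{thm}\label{thm:converse}
Let $G\subset GL(V)$ be finite and small. Let $X$ be a model of $V/G$ which is smooth in codimension two, for instance any resolution or any minimal model. If $\Cox(X)$ is a complete intersection, then $G$ is of binary type.

Consequently, a minimal model has a complete intersection Cox ring if and only if $G$ is of binary type and {\rm (A)} and {\rm (B)} hold. The generators and relations are then those of Construction~\ref{constr:B}.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:tensor}, \ref{lem:extraspecial} and~\ref{lem:quasisimple} are incompatible, so $V$ has no irreducible summand of dimension at least three. By~\eqref{eq:product}, $G$ is of binary type. The rest follows from Lemma~\ref{lem:adapted} and Theorem~\ref{thm:trinomials}.
\end{proof}

\begin{cor}\label{cor:hypersurface}
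For a finite small group $G\subset GL(V)$ the following are equivalent:
\begin{enumerate}
\item some resolution of $V/G$ has a hypersurface Cox ring;
\item some, or equivalently every, minimal model has a hypersurface Cox ring;
\item $V^{[G,G]}$ has codimension at most two.
\end{enumerate}
If $\dim V=3$, these hold exactly when $V$ is reducible, and ``hypersurface'' may be replaced by ``complete intersection''.
\end{cor}

\begin{proof}
Condition (3) says that $G$ is of binary type with $r\le1$. It implies (1) and (2) by Lemma~\ref{lem:adapted} and Theorem~\ref{thm:trinomials}. Conversely, let $\Cox(X)$ be a hypersurface for a resolution or a minimal model $X$. Then $G$ is of binary type. By the proof of Lemma~\ref{lem:slice}, the product of $V/H$ and a torus is \'etale over an open subset of $\Spec\Cox(X)$. Since $V/H$ has embedding codimension $r$ at the origin, $r\le1$. In dimension three, binary type means reducibility and forces $r\le1$.
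\end{proof}

\subsection{Examples}
For a minimal model with $G\subset SL(V)$, everything is read from the conjugacy classes of age one. Suppose $g$ has eigenvalues $e^{2\pi ia},e^{2\pi ib}$ on $U_i$, with $0\le a<b<1$, and the first eigenline lies in $O_{ij}$. Then its divisor marks $(i,j)$, and $l_{ij}=p_{ij}(b-a)$.

\begin{ex}
For the binary icosahedral group, the orbit with $p=5$ is marked by the four classes with $(a,b)=(k/10,1-k/10)$, $k=1,\dots,4$. The exponents are $4,3,2,1$, as in the $E_8$ equation of \cite{FGL,DB}.
\end{ex}

\begin{ex}
Let $G=(\Sym_3\times\Sym_3)\cap SL(4,\C)$, with each factor acting as a reflection group on $\C^2$. There are three classes of age one, and (A) and (B) hold. The Cox ring has nine generators and the two relations
$$y_0x_{i1}^2+x_{i2}^2+y_ix_{i3}^3=0,\qquad i=1,2.$$
\end{ex}

\begin{ex}
Each of the two conditions can fail. Let $R\subset GL(2,\C)$ be generated by the Pauli matrices $\rho_1,\rho_2,\rho_3$, and let $G=(R\times R)\cap SL(4,\C)$. The three elements $(\rho_j,\rho_j)$ mark all six pairs, so (B) fails.

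Next, let $G$ be generated by $\diag(i,-i,1,1)$, $\diag(1,1,i,-i)$, $g=\diag(1,-1,1,-1)$ and the permutation $(12)(34)$. The element $g$ marks the orbit $\{0,\infty\}$ in both factors, and $G$ has two orbits on $\{0,\infty\}^2$. So (A) fails.

Both groups are of binary type, with $[G,G]=\{\pm1\}\times\{\pm1\}$.
\end{ex}

\end{document}
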